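# Exact boundary regularity for the Cauchy–Dirichlet problem of the Moore–Gibson–Thompson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lateral boundary is characteristic for the Moore–Gibson–Thompson equation, and the known estimates for the Neumann trace lack one tangential derivative. We identify the obstruction exactly. It is a single term, computed from the data by solving an ODE in time and a Poisson problem. Once this term and the static Dirichlet-to-Neumann term are removed, the trace has the missing derivative if and only if the Dirichlet datum satisfies $g_{tt}\in L^2$. No spatial regularity of $g$ is needed. We deduce a necessary and sufficient condition for full trace regularity at every integer order. We also answer two questions of Bucci and Eller in the negative and prove the statements that replace them.

## 1. Introduction

Let $Q=(0,T)\times\Omega$, $\Gamma=\partial\Omega$ and $\Sigma=(0,T)\times\Gamma$. We study
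$$
\begin{gathered}
Mw:=w_{ttt}+\alpha w_{tt}-b\Delta w_t-c^2\Delta w=f\ \text{ in }Q,\\
w=g\ \text{ on }\Sigma,\qquad (w,w_t,w_{tt})(0)=(w_0,w_1,w_2).
\end{gathered}\tag{1.1}
$$
We write $C^j_tX$, $L^p_tX$, $H^k_tX$ for spaces of $X$-valued functions on $[0,T]$, and $E^m=\bigcap_{j=0}^m C^j_tH^{m-j}(\Omega)$.

### Known results

For $g=0$, well-posedness is due to [KLM, MMT]. Dirichlet data in $L^2(\Sigma)$ are treated in [BP, T, BLT], and smoother Dirichlet controls in [TW].

Bucci and Eller [BE, Theorem 1.1(a)] consider constant coefficients and compatible data with
$$
(w_0,w_1,w_2)\in H^2\times H^1\times L^2,\quad f\in L^2(Q),\quad g\in C_tH^{3/2}(\Gamma)\cap C^1_tH^{1/2}(\Gamma)\cap H^2_tL^2(\Gamma).
$$
They prove that $w\in E^2$, and that $\partial_t\partial_\nu w\in L^2(\Sigma)$ if also $g\in H^2(\Sigma)$. Part (b) of their theorem concerns $w_0\in H^1$ and is discussed in Section 8. They leave two questions open.

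**(Q1)** [BE, Remarks 1.2(iii)] Does $g\in H^2(\Sigma)$ imply $\partial_\nu w\in H^1(\Sigma)$? Their Remark 2.4 indicates that it does if $f\in L^1_tH^1$ and $w_2-b\Delta w_0\in H^1$.

**(Q2)** [BE, Section 3] Does the following estimate hold on the whole time axis for large $\beta$?
$$
[w]_2^2+[\partial_\nu w]_1^2\le C\big(\beta^{-1}[Mw]_0^2+[g]_2^2\big).\tag{1.2}
$$
Here $[v]_k^2=\sum_{i+j\le k}\beta^{2(k-i-j)}\|e^{-\beta t}\partial_t^iv\|^2_{L^2(\mathbb R;H^j)}$, with $H^j$ taken on $\Omega$ or on $\Gamma$ as appropriate.

The strongest later result known to us is that of Qiu, Xu, Ye and Zhou [QXYZ, Lemma 2.2]. It generalizes [FYY], and lower-order terms are added in [FQZZ]. For smooth coefficients on a compact Riemannian manifold and compatible data $f\in E^m$, $g\in H^{m+2}(\Sigma)$, $w_j\in H^{m+2-j}$, it gives
$$
w\in E^{m+2},\qquad \partial_\nu w\in\bigcap_{k=1}^{m+1}H^k_tH^{m+1-k}(\Gamma).\tag{1.3}
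$$
The term $k=0$, which is the subject of (Q1), is absent.

### What is new

1. We prove a trace estimate that includes the missing tangential derivative. It needs only $g\in H^2_tL^2(\Gamma)$, $f\in L^1_tL^2$ and bounded measurable $\alpha,c$. The condition on $g$ is also necessary (Theorem 1).
2. For every $m$, we give a necessary and sufficient condition on the data for the term $k=0$ in (1.3) (Theorem 2).
3. Both questions have negative answers on every smooth domain of dimension at least two. The counterexamples are elementary. The positive results are the sharp threshold $H^{1/2}$ in place of $H^1$ in (Q1), and a corrected form of (1.2) (Corollary 3 and Theorem 4).
4. The trace assertion of [BE, Theorem 1.1(b)], as stated in the arXiv version, needs a correction, which we supply (Section 8).

## 2. Results

### Setting

Let $\overline\Omega$ be a smooth compact connected Riemannian manifold of dimension $d\ge2$ with nonempty boundary, for instance the closure of a smooth bounded domain in $\mathbb R^d$. Let $b\in C^\infty(\overline\Omega)$ be positive, and let $\alpha,c\in L^\infty(\Omega)$ be real. Put
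$$
L=b\Delta,\qquad \Box=\partial_t^2-L,\qquad \kappa=c^2/b,\qquad\gamma=\alpha-\kappa .
$$
Then
$$
Mw=(\partial_t+\kappa)\Box w+\gamma w_{tt}.\tag{2.1}
$$
Viewing the equation as a wave equation coupled to an ODE goes back to [KLM, MMT].

We use the measures $b^{-1}dV$ on $\Omega$ and $b^{-1/2}dS$ on $\Gamma$. Gradients, distances and the outward unit normal $\nu$ refer to the original metric divided by $b$. This multiplies the normal derivative by the harmless factor $\sqrt b$, and Green's formula for $L$ takes its usual form. Unlabelled norms and inner products are those of $L^2(\Omega)$, and the subscript $\Gamma$ indicates $L^2(\Gamma)$.

Let $A=-L$ with domain $H^2_D=H^2(\Omega)\cap H^1_0(\Omega)$. Let $D$ be harmonic extension from $\Gamma$ to $\Omega$, and let $\Lambda=\partial_\nu D$. We use the following standard elliptic facts [LM, Ta].

- For $s\ge0$, $D:H^s(\Gamma)\to H^{s+1/2}(\Omega)$ is bounded and injective.
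- $\Lambda$ is a self-adjoint elliptic pseudodifferential operator of order one.
- The adjoint of $D$ is $D^*=-\partial_\nu A^{-1}$. Equivalently,
$$
\partial_\nu v=D^*Lv\qquad(v\in H^2_D).\tag{2.2}
$$
- For $s\ge0$, $D^*:H^s(\Omega)\to H^{s+1/2}(\Gamma)$ is bounded. It has a bounded right inverse, by (2.2) and the trace theorem.

Let $\mathcal Y=C_tH^2_D\cap C^1_tH^1_0(\Omega)$. Our solution class is
$$
\mathcal X=\{w\in C^2_tL^2(\Omega):\ w=Dg+y,\ \ g\in C^1_tL^2(\Gamma),\ \ y\in\mathcal Y\}.
$$
The decomposition is unique, because $y=-A^{-1}Lw$. We set $w|_\Sigma=g$ and $\partial_\nu w=\Lambda g+\partial_\nu y$. The class $\mathcal X$ contains $E^2$, where these are the usual traces. For $w\in\mathcal X$ we have $\Box w\in C_tL^2$, and $Mw$ is defined by (2.1).

### The correction term

Define
$$
Jv(t)=\int_0^te^{-\kappa(t-s)}v(s)\,ds,\qquad Bv=\gamma\big(v-e^{-\kappa t}v(0)-\kappa Jv\big).
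$$
Thus $Bv=\gamma Jv_t$ whenever $v_t\in L^1_tL^2$. Put
$$
p=e^{-\kappa t}(w_2-Lw_0)+Jf,\qquad r=\partial_\nu w-\Lambda g+D^*p-D^*BDg_t .\tag{2.3}
$$
Every term of $r$ other than $\partial_\nu w$ is explicit in the data.

**Theorem 1.** Let $\alpha,c\in L^\infty(\Omega)$.

(a) Suppose that
$$
\begin{gathered}
f\in L^1_tL^2(\Omega),\qquad g\in H^2_tL^2(\Gamma),\\
w_0-Dg(0)\in H^2_D,\qquad w_1-Dg_t(0)\in H^1_0(\Omega),\qquad w_2\in L^2(\Omega),
\end{gathered}\tag{H}
$$
and let $N$ be the sum of these five norms. Then (1.1) has a unique solution $w\in\mathcal X$, and
$$
\|w-Dg\|_{\mathcal Y}+\|w_{tt}\|_{C_tL^2}+\|\partial_\nu w-\Lambda g\|_{H^1_tL^2(\Gamma)}+\|r\|_{L^2_tH^1(\Gamma)}\le CN.\tag{2.4}
$$
If also $f\in L^2(Q)$, then $r\in H^1(\Sigma)$.

(b) For every $w\in\mathcal X$ with $f=Mw\in L^1_tL^2(\Omega)$,
$$
r\in L^2_tH^1(\Gamma)\iff g_{tt}\in L^2(\Sigma).
$$

If $\alpha$ and $c^2$ are Lipschitz, both parts remain true with the last term of $r$ omitted.

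For higher orders, define $w_{j+3}=\partial_t^jf(0)-\alpha w_{j+2}+Lw_{j+1}+\kappa Lw_j$ for $0\le j\le m-1$.

**Theorem 2.** Let the coefficients be smooth and let $m\ge0$ be an integer.

(a) For every $w\in E^{m+2}$ with $f=Mw\in L^1_tH^m(\Omega)$,
$$
\partial_\nu w-\Lambda g+D^*p\in L^2_tH^{m+1}(\Gamma)\iff g_{tt}\in L^2_tH^m(\Gamma).
$$

(b) Let $f\in H^m(Q)$, $g\in H^{m+2}(\Sigma)$ and $w_j\in H^{m+2-j}(\Omega)$ for $j=0,1,2$. Assume $w_j|_\Gamma=\partial_t^jg(0)$ for $0\le j\le m+1$. Then
$$
w\in E^{m+2},\qquad \partial_\nu w+D^*p\in H^{m+1}(\Sigma),
$$
with continuous dependence on the data. Moreover,
$$
\partial_\nu w\in H^{m+1}(\Sigma)\iff D^*p\in L^2_tH^{m+1}(\Gamma).
$$

In (b) we have $p,p_t\in H^m(Q)$, so this statement contains (1.3).

Let $x$ denote the distance to $\Gamma$. We say that $v\in L^2(Q)$ has a trace on $\Sigma$ if, in collar coordinates, $\varepsilon^{-1}\int_0^\varepsilon v\,dx$ converges in $\mathcal D'(\Sigma)$ as $\varepsilon\to0$. This extends the Sobolev trace. By $\partial_\nu^2w$ we mean the trace of $\partial_x^2w$.

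**Corollary 3.** Assume (H).

(i) $w\in E^2$ if and only if $g\in C_tH^{3/2}(\Gamma)\cap C^1_tH^{1/2}(\Gamma)$.

(ii) $\partial_t\partial_\nu w\in L^2(\Sigma)$ if and only if $g_t\in L^2_tH^1(\Gamma)$.

Assume in addition that the coefficients are smooth and $g\in H^2(\Sigma)$.

(iii) $\partial_\nu w\in H^1(\Sigma)$ if and only if $D^*p\in L^2_tH^1(\Gamma)$. For $f=0$, this condition is equivalent to $D^*(w_2-Lw_0)\in H^1(\Gamma)$.

(iv) If $w_2-Lw_0\in H^{1/2}(\Omega)$ and $f\in L^1_tH^{1/2}(\Omega)$, then $\partial_\nu w\in H^1(\Sigma)$. Neither exponent $1/2$ can be lowered, even for $g=0$ and $f\in L^2(Q)$. In particular, the answer to (Q1) is no.

(v) If $f\in L^2(Q)$, then $\partial_\nu w\in H^1(\Sigma)+H^1_tH^{1/2}(\Gamma)$. Modulo $H^1(\Sigma)$, every element of $H^1_tH^{1/2}(\Gamma)$ is the Neumann trace of such a solution with $g=0$.

(vi) $\partial_\nu^2w$ exists and lies in $L^2(\Sigma)$ if and only if $p$ has a trace in $L^2(\Sigma)$.

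**Theorem 4.** Let the coefficients be smooth. Estimate (1.2) fails on $C_c^\infty(\mathbb R\times\overline\Omega)$ for every $\beta>0$ and every $C$. For $w$ in this space, put $g=w|_{\mathbb R\times\Gamma}$ and $p(t)=\int_{-\infty}^te^{-\kappa(t-s)}Mw(s)\,ds$. Then for all large $\beta$,
$$
\beta[w]_2^2+\beta^2[\partial_\nu w]_0^2+[\partial_t\partial_\nu w]_0^2+[\nabla_\Gamma(\partial_\nu w+D^*p)]_0^2\le C\big(\beta^{-1}[Mw]_0^2+[g]_2^2\big),\tag{2.5}
$$
with $C$ independent of $\beta$ and $w$.

## 3. Preliminaries

We use the classical regularity theorem for the wave equation; see [S], [LLT, Theorem 2.2] and, for manifolds, [KKL, Chapter 2].

**Theorem W.** Let $F\in H^1(Q)$, $G\in H^2(\Sigma)$, $u_0\in H^2(\Omega)$ and $u_1\in H^1(\Omega)$, with $u_0|_\Gamma=G(0)$ and $u_1|_\Gamma=G_t(0)$. The problem $\Box u=F$, $u|_\Sigma=G$, $(u,u_t)(0)=(u_0,u_1)$ has a unique solution $u\in E^2$, and
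$$
\|u\|_{E^2}+\|\partial_\nu u\|_{H^1(\Sigma)}\le C\big(\|F\|_{H^1(Q)}+\|G\|_{H^2(\Sigma)}+\|u_0\|_{H^2}+\|u_1\|_{H^1}\big).
$$

Fix a smooth real vector field $V$ on $\overline\Omega$ with $V=\nu$ on $\Gamma$.

**Lemma 5.** Let $m\ge0$, and let $Z$ be a smooth function times a product of at most $m$ smooth vector fields tangent to $\Gamma$. Then $ZD^*-D^*Z:H^m(\Omega)\to H^{3/2}(\Gamma)$ is bounded.

*Proof.* Let $u\in H^m$ and $v=-A^{-1}u\in H^{m+2}$. Then $Zv\in H^2_D$. Applying (2.2) to $v$ and to $Zv$ gives
$$
ZD^*u-D^*Zu=D^*[L,Z]v-([V,Z]v)|_\Gamma .
$$
The commutators have orders at most $m+1$ and $m$. Hence $[L,Z]v\in H^1(\Omega)$ and $[V,Z]v\in H^2(\Omega)$, and both terms lie in $H^{3/2}(\Gamma)$. ∎

## 4. Waves driven by a harmonic source

For $h\in L^2(\Sigma)$, the source $Dh$ is in general only in $L^2_tH^{1/2}(\Omega)$. The next lemma shows that it produces as regular a Neumann trace as a source in $H^1(Q)$.

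**Lemma 6.** Let $h\in L^2(\Sigma)$, and let $y\in C_tH^1_0\cap C^1_tL^2$ solve $y_{tt}+Ay=Dh$ with $y(0)=y_t(0)=0$. Then
$$
\|y\|_{\mathcal Y}+\|\partial_\nu y\|_{H^1(\Sigma)}\le C\|h\|_{L^2(\Sigma)}.
$$

The interior bound is classical [LLT]. The bound on $\partial_t\partial_\nu y$ is the theorem of Lasiecka and Triggiani [LT] on the operator $B^*L$, and we borrow their idea of treating an elliptic sector separately. We also need the tangential derivative, and we prove all three bounds together.

*Proof.* Let $\Delta_\Gamma$ be the Laplacian associated with the metric and measure on $\Gamma$. Put $\mu=(1-\Delta_\Gamma)^{1/2}$, with orthonormal eigenfunctions $e_j$ and eigenvalues $\mu_j\ge1$. Let $\tau_n=2\pi n/T$. By density it suffices to treat finite sums
$$
h=\sum_{n,j}h_{nj}e^{i\tau_nt}e_j,\qquad \|h\|^2_{L^2(\Sigma)}=T\sum_{n,j}|h_{nj}|^2 .
$$
By linearity and orthogonality, we may treat the modes with $|\tau_n|>\mu_j/2$ and those with $|\tau_n|\le\mu_j/2$ separately.

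**Step 1: the modes $|\tau_n|>\mu_j/2$.** Put $G=-\sum\tau_n^{-2}h_{nj}e^{i\tau_nt}e_j$. Then $G_{tt}=h$ and $\|G\|_{H^2(\Sigma)}\le C\|h\|_{L^2(\Sigma)}$. The trace theorem gives $H^2(\Sigma)\subset C_tH^{3/2}(\Gamma)\cap C^1_tH^{1/2}(\Gamma)$. Therefore
$$
\|DG\|_{C_tH^2\cap C_t^1H^1}+\|\Lambda G\|_{H^1(\Sigma)}\le C\|h\|_{L^2(\Sigma)} .
$$
Let $u$ solve $\Box u=0$, $u|_\Sigma=G$, $(u,u_t)(0)=(DG(0),DG_t(0))$. Then $y=DG-u$, and Theorem W gives the estimate.

**Step 2: an approximate harmonic extension.** In a collar $[0,\delta)\times\Gamma$ we have $\partial_\nu=-\partial_x$ at $x=0$, and
$$
L=\partial_x^2+a\,\partial_x+L'(x).\tag{4.1}
$$
Here $a$ is smooth, $L'(x)$ differentiates only along $\Gamma$, and $L'(0)$ has the same principal part as $\Delta_\Gamma$. Fix $\chi\in C_c^\infty([0,\delta))$ equal to $1$ near $0$. By Taylor's formula in $x$,
$$
L(\chi v)=\chi(\partial_x^2-\mu^2)v+Pv,\qquad P=xP_2+P_1 .\tag{4.2}
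$$
The differential operator $P_2$ is tangential of order two, and $P_1$ has order one. Their coefficients are smooth and supported in the collar.

For smooth $\varphi$ on $\Gamma$, put $D_0\varphi=\chi e^{-x\mu}\varphi$. We claim that
$$
\|(D_0-D)\varphi\|_{H^{1-l}(\Omega)}\le C\|\varphi\|_{H^{-l}(\Gamma)},\qquad l=0,1.\tag{4.3}
$$
Indeed, $v=(D_0-D)\varphi$ lies in $H^2_D$, and $Lv=Pe^{-x\mu}\varphi$. For $\theta\in H^2_D$,
$$
(v,L\theta)=(Pe^{-x\mu}\varphi,\theta)=\int_0^\delta\big(e^{-x\mu}\varphi,(xP_2'+P_1')\theta\big)_\Gamma\,dx ,
$$
where $P_2',P_1'$ are of the same types as $P_2,P_1$. There is no boundary term, since $P$ has order one in $\partial_x$ and $\theta|_\Gamma=0$. Expansion in eigenfunctions gives
$$
\|xe^{-x\mu}\varphi\|_{L^2_xH^{1-l}(\Gamma)}+\|e^{-x\mu}\varphi\|_{L^2_xH^{-l}(\Gamma)}\le C\|\varphi\|_{H^{-l-1/2}(\Gamma)} .
$$
Also
$$
\|P_2'\theta\|_{L^2_xH^{l-1}(\Gamma)}+\|P_1'\theta\|_{L^2_xH^{l}(\Gamma)}\le C\|\theta\|_{H^{1+l}(\Omega)} .
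$$
Hence $|(v,L\theta)|\le C\|\varphi\|_{H^{-l}(\Gamma)}\|\theta\|_{H^{1+l}(\Omega)}$. Taking $\theta=v$ for $l=0$, and $\theta=A^{-1}v$ for $l=1$, proves (4.3).

**Step 3: the modes $|\tau_n|\le\mu_j/2$.** Put $\sigma_{nj}=(\mu_j^2-\tau_n^2)^{1/2}\in[\mu_j/2,\mu_j]$ and
$$
\psi_{nj}(x)=\frac{x}{\mu_j+\sigma_{nj}}\int_0^1e^{-x(\sigma_{nj}+\vartheta(\mu_j-\sigma_{nj}))}\,d\vartheta .
$$
This equals $(e^{-\sigma_{nj}x}-e^{-\mu_jx})/\tau_n^2$ if $n\ne0$, and $xe^{-\mu_jx}/(2\mu_j)$ if $n=0$. Thus
$$
-\psi_{nj}''+\sigma_{nj}^2\psi_{nj}=e^{-\mu_jx},\qquad\psi_{nj}(0)=0,\qquad\psi_{nj}'(0)=\frac1{\mu_j+\sigma_{nj}} .
$$
Scaling in the integral formula gives
$$
\|x^\epsilon\psi_{nj}^{(l)}\|_{L^2(0,\infty)}\le C\mu_j^{\,l-\epsilon-5/2},\qquad \epsilon\in\{0,1\},\quad 0\le l\le3.\tag{4.4}
$$
Let $W=\sum h_{nj}e^{i\tau_nt}\psi_{nj}(x)e_j$ and $Y=\chi W$. Then $Y|_\Sigma=0$, and (4.2) gives
$$
\Box Y=Dh+R,\qquad R=(D_0-D)h-PW .
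$$
We show that
$$
\|R\|_{H^1(Q)}+\|Y\|_{E^2}+\|\partial_\nu Y\|_{H^1(\Sigma)}\le C\|h\|_{L^2(\Sigma)}.\tag{4.5}
$$

*The error.* For these modes, $\|h_t\|_{L^2_tH^{-1}(\Gamma)}\le C\|h\|_{L^2(\Sigma)}$. So (4.3) bounds $(D_0-D)h$ in $H^1(Q)$. The $H^1(Q)$ norm of $PW$ is controlled by the space-time $L^2$ norms of
$$
x^\epsilon\partial_x^l\partial_t^i\mu^kW,\qquad \epsilon\in\{0,1\},\quad l+i+k\le2+\epsilon .
$$
By Parseval and (4.4), the square of each such norm is at most $C\sum\mu_j^{-1}|h_{nj}|^2$.

*The energy.* For each $j$, at most $C\mu_j$ integers $n$ satisfy $|\tau_n|\le\mu_j/2$. For $l+i+k\le2$ and every $t$, (4.4) and Cauchy–Schwarz therefore give
$$
\|\partial_x^l\partial_t^i\mu^kW(t)\|^2_{L^2((0,\infty)\times\Gamma)}\le C\sum_j\mu_j^{-1}\Big(\sum_n|h_{nj}|\Big)^2\le C\sum_{n,j}|h_{nj}|^2 .
$$

*The trace.* We have $\partial_\nu Y=-\sum(\mu_j+\sigma_{nj})^{-1}h_{nj}e^{i\tau_nt}e_j$, and Parseval bounds its $H^1(\Sigma)$ norm. This proves (4.5).

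Finally, $Y-y$ solves the wave equation with source $R$, zero Dirichlet data and initial data $(Y(0),Y_t(0))\in H^2_D\times H^1_0$. Theorem W and (4.5) complete the proof. ∎

## 5. An equivalence for the wave equation

**Proposition 7.** (a) Let $q\in W^{1,1}(0,T;L^2(\Omega))$, $g\in H^2_tL^2(\Gamma)$, $y_0\in H^2_D$ and $y_1\in H^1_0$. There is a unique $w=Dg+y\in\mathcal X$ with $\Box w=q$ and $(y,y_t)(0)=(y_0,y_1)$. The quantity
$$
\|y\|_{\mathcal Y}+\|w_{tt}\|_{C_tL^2}+\|\partial_\nu y\|_{H^1_tL^2(\Gamma)}+\|D^*w_{tt}\|_{L^2_tH^1(\Gamma)}
$$
is at most $C$ times the sum of the norms of the data. If $u^\sharp$ denotes $w_{tt}$ in the case $q=0$, then
$$
w_{tt}(t)=u^\sharp(t)+\cos(t\sqrt A)q(0)+\int_0^t\cos((t-s)\sqrt A)\,q_t(s)\,ds.\tag{5.1}
$$

(b) If $w\in\mathcal X$ and $q=\Box w\in W^{1,1}(0,T;L^2(\Omega))$, then
$$
D^*w_{tt}\in L^2_tH^1(\Gamma)\iff g_{tt}\in L^2(\Sigma).
$$

*Proof of (a).* Uniqueness follows from conservation of energy. For existence we solve $y_{tt}+Ay=q-Dg_{tt}$. Write $y=y^\sharp+y^q$, where $y^\sharp$ is the solution for $q=0$ with data $(y_0,y_1)$. Theorem W and Lemma 6 give
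$$
\|y^\sharp\|_{\mathcal Y}+\|\partial_\nu y^\sharp\|_{H^1(\Sigma)}\le C\big(\|y_0\|_{H^2}+\|y_1\|_{H^1}+\|g_{tt}\|_{L^2(\Sigma)}\big).
$$

For $\phi\in L^2(\Omega)$, put $U_\phi(t)=\cos(t\sqrt A)A^{-1}\phi$. By Theorem W,
$$
\|U_\phi\|_{E^2}+\|\partial_\nu U_\phi\|_{H^1(\Sigma)}\le C\|\phi\|.\tag{5.2}
$$
Integration by parts in Duhamel's formula gives
$$
y^q=A^{-1}q-z,\qquad z(t)=U_{q(0)}(t)+\int_0^tU_{q_t(s)}(t-s)\,ds .
$$
Equivalently, $y^q$ is the corresponding superposition of the functions $U_\phi(0)-U_\phi(t-s)$, extended by zero to $t<s$. These functions and their first time derivatives vanish at $t=s$. Minkowski's inequality and (5.2) therefore yield
$$
\|y^q\|_{\mathcal Y}+\|\partial_\nu y^q\|_{H^1_tL^2(\Gamma)}+\|\partial_\nu z\|_{L^2_tH^1(\Gamma)}\le C\big(\|q(0)\|+\|q_t\|_{L^1_tL^2}\big).
$$

For $w=Dg+y$ we have $w_{tt}=q-Ay=A(z-y^\sharp)\in C_tL^2$. This proves $w\in\mathcal X$ and (5.1). By (2.2), $D^*w_{tt}=\partial_\nu y^\sharp-\partial_\nu z$, which gives the last bound.

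*Proof of (b).* The implication $\Leftarrow$ follows from (a). For the converse we may assume that $w$ is real. We use two inequalities at fixed time.

The first is Rellich's. For real $\zeta\in H^2_D$,
$$
\big|(L\zeta,V\zeta)-\tfrac12\|\partial_\nu\zeta\|_\Gamma^2\big|\le C\|\zeta\|_{H^1}^2.\tag{5.3}
$$
It follows from Green's formula, the identity $\langle\nabla\zeta,\nabla V\zeta\rangle=\frac12V|\nabla\zeta|^2+O(|\nabla\zeta|^2)$, and $|\nabla\zeta|=|\partial_\nu\zeta|$ on $\Gamma$.

The second concerns $u=D\varphi+v$ with real $\varphi\in L^2(\Gamma)$ and $v\in H^1_0$:
$$
\big|(u,Vv)-\tfrac12\|\varphi\|_\Gamma^2\big|\le C\|u\|^2+C\|\varphi\|_\Gamma\big(\|u\|+\|D^*u\|_{H^1(\Gamma)}\big).\tag{5.4}
$$
Both sides are continuous on $L^2(\Gamma)\times H^1_0$, since $D^*D:L^2(\Gamma)\to H^1(\Gamma)$ is bounded. So it suffices to prove (5.4) for smooth $\varphi$ and $v$.

The function $S=VD\varphi-D\Lambda\varphi$ vanishes on $\Gamma$, and $LS=[L,V]D\varphi$, where $[L,V]$ has order two. For $\theta\in H^2_D$, two integrations by parts give
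$$
(S,L\theta)=([L,V]D\varphi,\theta)=(D\varphi,[L,V]^*\theta)+(a_1\varphi,\partial_\nu\theta)_\Gamma
$$
with a fixed smooth function $a_1$. The right side is bounded by $C\|\varphi\|_\Gamma\|\theta\|_{H^2}$. Hence $\|S\|\le C\|\varphi\|_\Gamma$. Now
$$
(u,Vv)=(u,Vu)-(\Lambda D^*u,\varphi)_\Gamma-(u,S),
$$
and the divergence theorem gives $(u,Vu)=\frac12\|\varphi\|^2_\Gamma+O(\|u\|^2)$. This proves (5.4).

Assume now that
$$
K=\|y_t\|_{C_tH^1}+\|w_{tt}\|_{C_tL^2}+\|q_t\|_{L^1_tL^2}+\|D^*w_{tt}\|_{L^2_tH^1(\Gamma)}
$$
is finite. Mollify in $t$ at scale $\varepsilon$. On $I_\varepsilon=[\varepsilon,T-\varepsilon]$, none of these norms increases. Put $u=w^\varepsilon_{tt}$, $\zeta=y^\varepsilon_t$ and $h=g^\varepsilon_{tt}$. Then $u=Dh+\zeta_t$ and $u_t=L\zeta+q^\varepsilon_t$, so
$$
\frac d{dt}(u,V\zeta)=(L\zeta,V\zeta)+(u,V\zeta_t)+(q_t^\varepsilon,V\zeta).
$$
Integrate over $I_\varepsilon$ and apply (5.3) and (5.4). The two boundary terms have the same sign, and we obtain
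$$
\|\partial_\nu\zeta\|^2_{L^2(I_\varepsilon\times\Gamma)}+\|h\|^2_{L^2(I_\varepsilon\times\Gamma)}\le CK^2+CK\|h\|_{L^2(I_\varepsilon\times\Gamma)} .
$$
Thus $\|g^\varepsilon_{tt}\|_{L^2(I_\varepsilon\times\Gamma)}\le CK$ uniformly in $\varepsilon$. Letting $\varepsilon\to0$ gives $g_{tt}\in L^2(\Sigma)$. ∎

## 6. Proofs of Theorems 1 and 2 and Corollary 3

Let $w=Dg+y\in\mathcal X$ with $Mw=f\in L^1_tL^2$, and put $q=\Box w$. By (2.1),
$$
q_t=f-\kappa q-\gamma w_{tt},\qquad q(0)=q_0:=w_2-Lw_0 .\tag{6.1}
$$
Hence $q\in W^{1,1}(0,T;L^2)$ and $q=p-Bw_t$. Since $Ly=w_{tt}-q$, formula (2.2) gives
$$
\partial_\nu w-\Lambda g+D^*p=D^*w_{tt}+D^*Bw_t,\qquad r=D^*w_{tt}+D^*By_t .\tag{6.2}
$$

Let $\rho$ be smooth on $\overline\Omega$, positive in $\Omega$, and equal to $x$ near $\Gamma$. By Hardy's inequality, $y_t/\rho\in C_tL^2$. Also $By_t=\rho B(y_t/\rho)$, and $B$ is bounded on $C_tL^2$. Since $\rho|_\Gamma=0$, Lemma 5 with $Z=\rho$ gives
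$$
\|D^*By_t\|_{C_tH^{3/2}(\Gamma)}\le C\|y_t\|_{C_tH^1}.\tag{6.3}
$$
This uses only that $\kappa$ and $\gamma$ are bounded.

### Proof of Theorem 1

(a) Put $y_0=w_0-Dg(0)$ and $y_1=w_1-Dg_t(0)$, so that $q_0=w_2+Ay_0$. A solution of (1.1) in $\mathcal X$ is precisely a solution given by Proposition 7(a) whose source $q$ satisfies (6.1). By (5.1), this is equivalent to the following system for $q$ and $u=w_{tt}$:
$$
\begin{aligned}
q(t)&=q_0+\int_0^t(f-\kappa q-\gamma u)(s)\,ds,\\
u(t)&=u^\sharp(t)+\cos(t\sqrt A)q_0+\int_0^t\cos((t-s)\sqrt A)(f-\kappa q-\gamma u)(s)\,ds .
\end{aligned}
$$
This is a linear Volterra system with a bounded, strongly continuous kernel. Picard iteration gives a unique solution in $(C_tL^2)^2$, and Gronwall's inequality bounds it by $CN$.

It follows that $\|q\|_{W^{1,1}(0,T;L^2)}\le CN$. Proposition 7(a), (6.2) and (6.3) now give (2.4).

Finally, $(\partial_t+\kappa)(p-BDg_t)=f-\gamma Dg_{tt}$. If $f\in L^2(Q)$, then $D^*(p-BDg_t)\in H^1_tL^2(\Gamma)$. Together with (2.4), this gives $r\in H^1(\Sigma)$.

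(b) By (6.2) and (6.3), $r\in L^2_tH^1(\Gamma)$ if and only if $D^*w_{tt}\in L^2_tH^1(\Gamma)$. Apply Proposition 7(b).

If the coefficients are Lipschitz, $B$ is bounded on $C_tH^{1/2}(\Omega)$. Hence
$$
\|D^*BDg_t\|_{C_tH^1(\Gamma)}\le C\|g_t\|_{C_tL^2(\Gamma)} .
$$
Under (H), this term also lies in $H^1_tL^2(\Gamma)$. So it can be omitted from $r$. ∎

### Proof of Theorem 2

(a) We have $q\in E^m$, and (6.1) gives $q_t\in L^1_tH^m$. Let $Z$ be a product of at most $m$ vector fields tangent to $\Gamma$. Then $Zw\in E^2$ has Dirichlet trace $Zg$, and
$$
\Box Zw=Zq-[L,Z]w\in W^{1,1}(0,T;L^2).
$$
Proposition 7(b) and Lemma 5 give
$$
Zg_{tt}\in L^2(\Sigma)\iff D^*Zw_{tt}\in L^2_tH^1(\Gamma)\iff ZD^*w_{tt}\in L^2_tH^1(\Gamma).
$$
Finitely many such vector fields span the tangent bundle of $\Gamma$. Therefore $g_{tt}\in L^2_tH^m(\Gamma)$ if and only if $D^*w_{tt}\in L^2_tH^{m+1}(\Gamma)$. Since $D^*Bw_t\in C_tH^{m+3/2}(\Gamma)$, the first identity in (6.2) proves (a).

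(b) We prove $w\in E^{m+2}$ by induction on $m$. For $m=0$ this follows from Theorem 1, because $H^2(\Sigma)\subset C_tH^{3/2}(\Gamma)\cap C^1_tH^{1/2}(\Gamma)$.

Let $m\ge1$. The data $(w_1,w_2,w_3,f_t,g_t)$ satisfy the hypotheses for $m-1$, and give a solution $v\in E^{m+1}$. Put $w=w_0+\int_0^tv$. Then $\partial_t(Mw-f)=0$, and $(Mw-f)(0)=0$ by the definition of $w_3$. The initial and boundary conditions also hold, so $w$ is the solution of (1.1). Moreover,
$$
Lw=v_t-p+Bv\in C_tH^m(\Omega),\qquad g\in C_tH^{m+3/2}(\Gamma).
$$
Elliptic regularity gives $w\in C_tH^{m+2}$. Since $w_t=v\in E^{m+1}$, we get $w\in E^{m+2}$.

Part (a) and $\Lambda g\in H^{m+1}(\Sigma)$ give $\partial_\nu w+D^*p\in L^2_tH^{m+1}(\Gamma)$.

For the time derivatives, (6.1) gives $q_t\in H^m(Q)$. So Proposition 7(a) applies to $\partial_t^mw$ and yields $\partial_\nu w\in H_t^{m+1}L^2(\Gamma)$. The equation $p_t=f-\kappa p$ gives $D^*p\in H^{m+1}_tL^2(\Gamma)$. Both trace assertions now follow from
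$$
H^{m+1}(\Sigma)=L^2_tH^{m+1}(\Gamma)\cap H^{m+1}_tL^2(\Gamma).
$$
Continuous dependence follows from (2.4) and the closed graph theorem. ∎

### Proof of Corollary 3

(i) Sufficiency follows from $w=Dg+y$ and (2.4). Necessity is the trace theorem.

(ii) By (2.4), $\partial_t\partial_\nu w-\Lambda g_t\in L^2(\Sigma)$. Since $\Lambda$ is elliptic of order one and $g_t\in L^2(\Sigma)$, the claim follows.

(iii) Here $\Lambda g\in H^1(\Sigma)$. Theorem 1 gives $\partial_\nu w\in H^1_tL^2(\Gamma)$ and $\partial_\nu w+D^*p\in L^2_tH^1(\Gamma)$, which proves the criterion. If $f=0$, Lemma 5 with $Z=e^{-\kappa t}$ shows that $D^*p-e^{-\kappa t}D^*q_0$ is bounded in $H^{3/2}(\Gamma)$ uniformly in $t$. This gives the second form.

(iv) The hypotheses give $p\in C_tH^{1/2}(\Omega)$, hence $D^*p\in C_tH^1(\Gamma)$.

For sharpness, let $0\le s<1/2$. Since $D^*$ maps $H^s(\Omega)$ onto $H^{s+1/2}(\Gamma)$ and $\dim\Gamma\ge1$, there is $u\in H^s(\Omega)$ with $D^*u\notin H^1(\Gamma)$.

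- Take $w_2=u$ and all other data zero. Then $\partial_\nu w\notin H^1(\Sigma)$ by (iii).
- Take $w=\theta(t)A^{-1}u$ with $0\ne\theta\in C_c^\infty(0,T)$. Its initial and Dirichlet data vanish and $f=Mw\in C^\infty_tH^s$, but $\partial_\nu w=-\theta D^*u\notin H^1(\Sigma)$.

(v) The inclusion follows from Theorem 2(b), since $p\in H^1_tL^2(\Omega)$. Conversely, let $\psi\in H^1_tH^{1/2}(\Gamma)$. A right inverse of $D^*$ gives $p\in H^1_tL^2(\Omega)$ with $D^*p=-\psi$. Take
$$
g=0,\qquad w_0=w_1=0,\qquad w_2=p(0),\qquad f=p_t+\kappa p .
$$
Then $p$ is the function in (2.3), so $\partial_\nu w-\psi\in H^1(\Sigma)$.

(vi) By (4.1) and $Lw=w_{tt}-p+Bw_t$, in the collar we have
$$
\partial_x^2w+p=w_{tt}-L'(x)w+Bw_t-a\,\partial_xw .
$$
Since $w\in E^2$, the last two terms lie in $C_tH^1$ and have traces in $L^2(\Sigma)$. Moving derivatives onto a test function shows that $w_{tt}-L'(x)w$ has the trace $g_{tt}-L'(0)g\in L^2(\Sigma)$. So $\partial_x^2w+p$ always has a trace in $L^2(\Sigma)$, which proves (vi). ∎

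The second example in (iv) works at every order: choose $u\in H^{m+s}(\Omega)$ with $D^*u\notin H^{m+1}(\Gamma)$. So for every $m$ the condition in Theorem 2(b) is a real restriction.

## 7. Proof of Theorem 4

**Failure of (1.2).** Fix $\beta$ and $0\ne\theta\in C_c^\infty(\mathbb R)$. Take
$$
w=\theta(t)\phi_j,\qquad \phi_j=\chi(x)\,xe^{-\mu_jx}e_j .
$$
Then $g=0$ and $\|\phi_j\|_{H^2}\le C\mu_j^{1/2}$, so the right side of (1.2) is $O(\mu_j)$. But $\partial_\nu\phi_j=-e_j$, so the left side is at least a positive multiple of $\mu_j^2$. Let $j\to\infty$.

**Proof of (2.5).** Take Laplace transforms in $t$ at $\lambda=\beta+i\tau$, and denote them by the same letters. Write $\|v\|_{k,\lambda}=\sum_{j\le k}|\lambda|^{k-j}\|v\|_{H^j(\Omega)}$, and similarly on $\Gamma$.

The classical weighted estimate for the wave operator [H, §24.1], which is also the starting point of [BE, Section 3], reads
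$$
\beta^{1/2}\|v\|_{1,\lambda}+\|\partial_\nu v\|_\Gamma\le C\big(\beta^{-1/2}\|(\lambda^2-L)v\|+\|v\|_{1,\lambda,\Gamma}\big)\tag{7.1}
$$
for $v\in H^2(\Omega)$ and large $\beta$. Multiply it by $|\lambda|$, and use
$$
\|v\|_{H^2}\le C\big(\|Lv\|+\|v\|_{H^{3/2}(\Gamma)}\big),\qquad \beta^{1/2}\|v\|_{H^{3/2}(\Gamma)}\le C\|v\|_{2,\lambda,\Gamma}.
$$
This gives
$$
\beta^{1/2}\|v\|_{2,\lambda}+|\lambda|\,\|\partial_\nu v\|_\Gamma\le C\big(\beta^{-1/2}|\lambda|\,\|(\lambda^2-L)v\|+\|v\|_{2,\lambda,\Gamma}\big).\tag{7.2}
$$

Let $f$ be the transform of $Mw$, and put $K=\beta^{-1/2}\|f\|+\|g\|_{2,\lambda,\Gamma}$. By (2.1),
$$
p=\frac f{\lambda+\kappa},\qquad(\lambda^2-L)w=p-\frac{\gamma\lambda^2}{\lambda+\kappa}\,w .
$$
For large $\beta$, the function $\lambda/(\lambda+\kappa)$ is bounded in $C^1(\overline\Omega)$ uniformly in $\lambda$. Apply (7.2) to $w$ and absorb the term $C\beta^{-1/2}|\lambda|^2\|w\|$. Apply it also to $v=(\lambda^2+A)^{-1}p$. We get
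$$
\beta^{1/2}\big(\|w\|_{2,\lambda}+\|v\|_{2,\lambda}\big)+|\lambda|\,\|\partial_\nu w\|_\Gamma\le CK.\tag{7.3}
$$

The difference $w-v$ has boundary value $g$, and
$$
\|(\lambda^2-L)(w-v)\|_{H^1}\le C|\lambda|\,\|w\|_{H^1}\le CK .
$$
Apply (7.1) to $X(w-v)$, where $X$ is a vector field tangent to $\Gamma$. The commutator terms $\|[L,X](w-v)\|$ and $\|[V,X](w-v)\|_\Gamma$ are at most $C\|w-v\|_{H^2}\le CK$. Hence
$$
\|\partial_\nu(w-v)\|_{H^1(\Gamma)}\le CK.\tag{7.4}
$$

By the spectral theorem,
$$
v-A^{-1}p=-\int_0^\infty e^{-\lambda t}U_{\lambda p}(t)\,dt .
$$
The norm of $(U_\phi(t),\partial_tU_\phi(t))$ in $H^2\times H^1$ is at most $C\|\phi\|$ for all $t$. So (5.2) holds with one constant on every interval $(k,k+1)$. By Cauchy–Schwarz,
$$
\|\partial_\nu v+D^*p\|_{H^1(\Gamma)}\le C\|\lambda p\|\sum_{k\ge0}\|e^{-\beta t}\|_{L^2(k,k+1)}\le C\beta^{-1/2}\|f\|.\tag{7.5}
$$

Combine (7.3)–(7.5), square, and integrate in $\tau$. Plancherel's theorem gives (2.5). ∎

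## 8. Initial position in $H^1$

Part (b) of [BE, Theorem 1.1] assumes
$$
\begin{gathered}
w_0,w_1\in H^1(\Omega),\qquad w_2\in L^2(\Omega),\qquad g,g_t\in H^1(\Sigma),\\
w_0|_\Gamma=g(0),\qquad w_1|_\Gamma=g_t(0),
\end{gathered}\tag{8.1}
$$
and $f\in L^2(Q)$. In the arXiv version it asserts that $w\in C^1_tH^1\cap C^2_tL^2$ and $\partial_\nu w,\partial_t\partial_\nu w\in L^2(\Sigma)$, with continuous dependence. The interior assertion is correct, but the trace assertion fails.

Indeed, let $\kappa$ be constant and $\phi\in H^1_0(\Omega)$. Then $w=e^{-\kappa t}\phi$ has data satisfying (8.1) with $g=0$, and
$$
M(e^{-\kappa t}\phi)=\gamma\kappa^2e^{-\kappa t}\phi\in L^2(Q).\tag{8.2}
$$
For $\phi=\chi(x)x^{3/4}$, the normal derivative is infinite. Continuous dependence fails even for smooth solutions: the functions $\phi_n=n^{1/2}x\chi(nx)$ are bounded in $H^1_0$, while $\partial_\nu\phi_n=-n^{1/2}$.

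This mode is the only obstruction.

**Proposition 8.** Let $\kappa$ be constant and $\alpha\in L^\infty(\Omega)$. Assume (8.1) and $f\in L^1_tL^2$, and put $y_0=w_0-Dg(0)\in H^1_0$. Then (1.1) has a unique solution $w\in C^1_tH^1\cap C^2_tL^2$, and
$$
\partial_\nu\big(w-e^{-\kappa t}y_0\big)\in H^1_tL^2(\Gamma),\qquad \partial_\nu(w_t+\kappa w)\in L^2(\Sigma),
$$
with continuous dependence on the data.

*Proof.* Consider the initial data $(Dg(0),\,w_1+\kappa y_0,\,w_2-\kappa^2y_0)$, the source $f-\gamma\kappa^2e^{-\kappa t}y_0$ and the Dirichlet datum $g$. They satisfy (H). Let $\tilde w\in\mathcal X$ be the corresponding solution. By (8.2), $w=\tilde w+e^{-\kappa t}y_0$ solves (1.1).

Assumption (8.1) gives $Dg\in C^1_tH^1(\Omega)$ and $\Lambda g\in H^1_tL^2(\Gamma)$. The regularity claims follow from (2.4) and the identity $w_t+\kappa w=\tilde w_t+\kappa\tilde w$.

For uniqueness, let the data vanish. Then $z=w_t+\kappa w\in C_tH^1_0\cap C^1_tL^2$ has zero initial data and solves
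$$
\Box z=-\gamma\,(z_t-\kappa z+\kappa^2Jz).
$$
The energy estimate and Gronwall's inequality give $z=0$, hence $w=Jz=0$. ∎
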